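# Jordan normal form in little adjoint modules: a short uniform proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev showed that the invariants and the nilpotent orbits of a little adjoint module are governed by a copy of $\mathfrak{sl}_m$ inside it. His proof for invariants uses the Luna–Richardson theorem. His proof for orbits inspects four separate classifications. We prove both results directly, for all types at once, from textbook facts. The argument treats all orbits, not only the nilpotent ones.

## 1. Results

Let $G$ be a simply connected simple complex algebraic group with two root lengths. Fix a maximal torus and a Borel subgroup $T\subset B$. Write $\mathfrak g,\Delta,\Pi,W,h$ for the Lie algebra, roots, simple roots, Weyl group and Coxeter number. A subscript $s$ means "short".

The *little adjoint module* $V$ is the simple $G$-module whose highest weight is the short dominant root $\theta_s$. Its weight spaces are denoted $V^\mu$. Let $H\subset G$ be generated by $T$ and the long root subgroups.

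The set $\Pi_s$ has type $A_{m-1}$ for some $m\ge2$. It defines a subgroup $L\cong SL_m$, with Coxeter number $m$ and Weyl group $\mathfrak S_m$. Put
$$\mathfrak l=\bigoplus_{\mu\in\mathbb Z\Pi_s}V^\mu\subset V.$$
We check in §2 that $\mathfrak l\cong\mathfrak{sl}_m$ as an $L$-module, with $V^0$ corresponding to the diagonal matrices.

**Theorem A (invariants).**

1. $V^H=V^0$, the set $GV^0$ is dense in $V$, and $H$ is the stabiliser of every $z\in V^0$ with distinct diagonal entries.
2. Restriction gives isomorphisms $\mathbb C[V]^G\cong\mathbb C[\mathfrak l]^L\cong\mathbb C[V^0]^{\mathfrak S_m}$. Thus $\mathbb C[V]^G$ is a polynomial algebra on the extensions $f_2,\dots,f_m$ of the coefficients of the characteristic polynomial.
3. Every fibre of $\pi=(f_2,\dots,f_m)\colon V\to\mathbb C^{m-1}$ has pure dimension $h(m-1)$. Some affine subspace of $V$ is mapped isomorphically onto $\mathbb C^{m-1}$. The null-cone $\mathcal N=\pi^{-1}(0)$ is irreducible, contains a point where $d\pi$ is onto, and has ideal $(f_2,\dots,f_m)$.

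**Theorem B (orbits).**

1. Every $G$-orbit in $V$ meets $\mathfrak l$ in exactly one $L$-orbit.
2. If $Y\subset\mathfrak l$ is closed and $L$-stable, then $GY$ is closed. In particular, $\overline{Gx}\cap\mathfrak l=\overline{Lx}$ for all $x\in\mathfrak l$.
3. The number $h/m$ is an integer, and $\dim Gx=\frac hm\dim Lx$ for all $x\in\mathfrak l$.

By A(2), $\mathcal N\cap\mathfrak l$ is the set of nilpotent matrices. So $\mathcal O\mapsto G\mathcal O$ is a bijection from nilpotent $L$-orbits to $G$-orbits in $\mathcal N$. It preserves the closure order in both directions and multiplies dimensions by $h/m$. This is Theorem 4.5 of Panyushev [P].

### Previous proofs

Theorem A combines Theorems 3.1, 4.1 and 4.3 of [P] with the connectedness of the generic stabiliser proved there. Those proofs use the Luna–Richardson theorem [LR], a theorem on orbit spaces of finite and connected groups [P82], and Kostant's results on the adjoint representation [K63]. The restriction theorem also follows from the general theory of graded Lie algebras [KR, V] or of polar representations [DK]. See [LS] for recent general criteria.

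The nilpotent case of Theorem B is proved in [P] by inspecting types $B_n$, $C_n$, $F_4$ and $G_2$, and a conceptual explanation is requested there. Type $C_n$ rests on Sekiguchi's classification [S], for which [HK, §3] gives proofs using graded $\mathfrak{sl}_2$-triples. Type $F_4$ can be treated by Vinberg's method, as noted in [P], or by computing in the Albert algebra [NY]. I know of no earlier uniform proof.

### What is new

The contribution is the proof. It uses none of the results just cited, and no classification of orbits beyond the Jordan form of a matrix. It needs no Jacobson–Morozov theorem, Luna slice theorem or Jordan algebra, and no embedding of $\mathfrak g$ in a larger Lie algebra.

The main new step is Lemma 3: a torus-stable curve through a Jordan matrix either stays in one orbit or can be moved into $\mathfrak l$. Surjectivity, closure relations and dimensions are all deduced from this. Section 5 gives uniform proofs of two more results obtained case by case in [P].

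Several ideas are borrowed:

- The subspace $\mathfrak l$ and the map $W\to\mathfrak S_m$ come from [P]. They are re-derived below.
- The proof of A(2) adapts the proof of Chevalley's theorem by Grothendieck's resolution [CG, §3.1].
- Lemma 1 uses maximal tori of stabilisers, as in Bala–Carter theory [BC].
- Lemma 2 is an analogue of Kostant's description of principal nilpotent elements [K59].
- Torus-stable curves are a familiar tool for Schubert varieties [C].
- The deformation used for B(3) comes from the theory of sheets [BK].

## 2. The matrices inside $V$

### Standard facts

We use dimension theory, the Bruhat decomposition, conjugacy of maximal tori and Borel subgroups, the Lie–Kolchin theorem, and the following facts.

- **(F1)** If $Y$ is a closed $B$-stable subset of a $G$-variety, then $GY$ is closed, because $G/B$ is complete.
- **(F2)** A bijective morphism from an irreducible complex variety onto a smooth one is an isomorphism (Zariski's main theorem).
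- **(F3)** If $\Phi$ is the intersection of $\Delta$ with a linear subspace, then every base of $\Phi$ is $W$-conjugate to a subset of $\Pi$ [Bo, VI.1.7, Prop. 24].
- **(F4)** The Dynkin diagram is a chain with one multiple edge, so $\Pi_s$ has type $A_{m-1}$. Also $|\Delta_s|=h|\Pi_s|$ [Bo, VI.1.11, Prop. 33].

For $\gamma\in\Delta$, let $e_\gamma\in\mathfrak g$ be a root vector and $r_\gamma\in W$ the reflection. Let $\dot w\in N_G(T)$ denote a representative of $w\in W$. For $I\subset\Pi$ put
$$\Delta_I=\Delta\cap\mathbb ZI,\qquad S_I=\Big(\bigcap_{\alpha\in I}\ker\alpha\Big)^{\circ}\subset T,\qquad M_I=Z_G(S_I).$$
The Levi subgroup $M_I=S_I\,[M_I,M_I]$ has root system $\Delta_I$, and $L=[M_{\Pi_s},M_{\Pi_s}]$.

### The subspace $\mathfrak l$

Normalise $(\theta_s,\theta_s)=2$, so that the root lattice is even. The weights of $V$ lie in this lattice. They have square length at most $2$, with equality only on $W\theta_s$. So the nonzero weights are the short roots, each with multiplicity one.

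The space $\mathfrak l$ is the fixed space of $S_{\Pi_s}$, so it is $L$-stable. Its nonzero weights are the roots of $L$, each occurring once. Hence it is the adjoint module plus a trivial module. Since $V$ is generated from its highest weight vector by the $e_{-\alpha}$ with $\alpha\in\Pi$, we have $V^0=\sum_{\alpha\in\Pi}e_{-\alpha}V^\alpha$. Thus $\dim V^0\le m-1$, and the trivial summand is zero.

We identify $\mathfrak l$ with $\mathfrak{sl}_m$. Then $V^0$ is the diagonal, and the lines $V^\alpha$ with $\alpha\in\Pi_s$ are the entries just above it.

### Diagonal matrices

For $z\in V^0$ and $\gamma\in\Delta$,
$$e_\gamma z=0\iff r_\gamma z=z,\qquad\text{and both hold if $\gamma$ is long.}\tag{1}$$
To see this, consider $V^{-\gamma}\oplus V^0\oplus V^\gamma$ as a module for the $SL_2$ attached to $\gamma$. It is trivial if $\gamma$ is long. If $\gamma$ is short, it is a trivial module plus one three-dimensional simple module. On the zero weight line of the latter, $e_\gamma$ is injective and $r_\gamma=-1$.

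So long reflections act trivially on $V^0$, while short simple reflections act as the adjacent transpositions. Thus $W$ acts on $V^0$ through a surjection $W\to\mathfrak S_m$, written $w\mapsto\bar w$. Its kernel is the normal subgroup $W_l$ generated by the long reflections, because $W/W_l$ is a quotient of $\langle r_\alpha:\alpha\in\Pi_s\rangle\cong\mathfrak S_m$.

The map $\mu\mapsto\bar r_\mu$ sends $\Delta_s$ equivariantly onto the set of transpositions. Its fibres therefore all have size $|\Delta_s|/\binom m2=2h/m$. They are stable under $\mu\mapsto-\mu$, so $h/m$ is an integer. For $z=\operatorname{diag}(z_1,\dots,z_m)\in V^0$, (1) now gives
$$\mathfrak gz=\bigoplus_{\mu\in\Delta_s,\ r_\mu z\ne z}V^\mu,\qquad \dim Gz=\frac{2h}{m}\,\#\{i<j:z_i\ne z_j\}=\frac hm\dim Lz.\tag{2}$$

## 3. Proof of Theorem A

**Part 1.** By (1), $H$ fixes $V^0$. Also $V^H\subset V^T=V^0$.

Let $z\in V^0$ have distinct entries. By (2), $\mathfrak gz+V^0=V$, so the action map $G\times V^0\to V$ is dominant. By (1), $G_z^\circ=H$. Conjugacy of maximal tori gives $G_z=H\cdot N_{G_z}(T)$. The stabiliser of $z$ in $W$ is $W_l$, which is represented in $H$. Hence $G_z=H$.

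**Part 2.** Put $V^+=\bigoplus_{\mu>0}V^\mu$ and $V^{\ge}=V^0\oplus V^+$. The set $GV^{\ge}$ is dense by Part 1 and closed by (F1). Write $v_0$ for the zero weight component of $v$. Then
$$GV^{\ge}=V,\qquad\text{and}\qquad (bv)_0=v_0\in\overline{Tv}\quad\text{for }v\in V^{\ge},\ b\in B.\tag{3}$$
Here $v_0$ is the limit of $v$ under a strictly dominant one-parameter subgroup.

Restriction $\mathbb C[V]^G\to\mathbb C[V^0]^W$ is injective by Part 1. To prove it surjective, take $f\in\mathbb C[V^0]^W$ and set
$$\Gamma=\{(gv,f(v_0)):g\in G,\ v\in V^{\ge}\}\subset V\times\mathbb C.$$
This set is irreducible. By (3) and (F1), it is closed and projects onto $V$.

The projection is also injective. Suppose $v$ and $gv$ both lie in $V^{\ge}$, and write $g=b\dot wb'$ with $b,b'\in B$. Taking zero weight components in $b^{-1}(gv)=\dot w(b'v)$ gives $(gv)_0=wv_0$. Hence $f((gv)_0)=f(v_0)$.

By (F2), $\Gamma$ is the graph of a polynomial on $V$. This polynomial is $G$-invariant and extends $f$.

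Finally, the restriction map factors through $\mathbb C[\mathfrak l]^L\to\mathbb C[V^0]^{\mathfrak S_m}$, which is injective because diagonalisable matrices are dense. So both maps are isomorphisms.

**Part 3.** For $v\in V^{\ge}$, the value $\pi(v)=\pi(v_0)$ is zero exactly when $v_0=0$. So $\mathcal N=GV^+$, which is irreducible. Since $\mathcal N\cap V^0=\{0\}$,
$$\dim\mathcal N\le\dim V-(m-1)=|\Delta_s|=h(m-1).$$
Every component of every fibre has dimension at least $h(m-1)$, because a fibre is defined by $m-1$ equations. The points at which the local fibre dimension is larger form a closed set stable under scaling. This set misses $0$, so it is empty.

The traceless companion matrices form an affine subspace that $\pi$ maps isomorphically onto $\mathbb C^{m-1}$. In particular, $d\pi$ is onto at the nilpotent companion matrix. So the scheme $f_2=\dots=f_m=0$ is an irreducible complete intersection with a smooth point. Complete intersections have no embedded components, so it is reduced. ∎

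## 4. Proof of Theorem B

For $J\subset\Pi_s$, a *Jordan matrix of type $J$* is an element
$$x=z+\sum_{\alpha\in J}v_\alpha,\qquad z\in V^0,\quad 0\ne v_\alpha\in V^\alpha,\quad r_\alpha z=z\ \text{ for all }\alpha\in J.$$
This is the usual Jordan form, with arbitrary nonzero numbers in place of the ones. Its blocks are the orbits of $\langle\bar r_\alpha:\alpha\in J\rangle$ on $\{1,\dots,m\}$. It is fixed by the torus $S_J$. Every $L$-orbit in $\mathfrak l$ contains a Jordan matrix.

**Lemma 1.** *If $x,x'\in\mathfrak l$ are $G$-conjugate, then they are $L$-conjugate.*

*Proof.* We may assume that $x,x'$ are Jordan matrices of types $J,J'$.

First, $S_J$ is a maximal torus of $G_x$. A larger torus would lie in $M_J$, so it would contain infinitely many elements of $[M_J,M_J]$. That group is the product of the special linear groups of the blocks. But a semisimple matrix commuting with a single Jordan block is scalar. So only finitely many semisimple elements of $[M_J,M_J]$ fix $x$.

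Now let $gx=x'$. By conjugacy of maximal tori in $G_{x'}$, we may assume $gS_Jg^{-1}=S_{J'}$. Then $gM_Jg^{-1}=M_{J'}$. By conjugacy of pairs (maximal torus, Borel subgroup) in $M_{J'}$, we can write
$$g=a\dot w,\qquad a\in[M_{J'},M_{J'}]\subset L,\qquad wJ=J'.$$
Thus $\dot wx$ is a Jordan matrix of type $J'$. The permutation $\bar w$ carries the diagonal of $x$ to that of $\dot wx$. It also carries blocks to blocks, since $\bar w\bar r_\alpha\bar w^{-1}=\bar r_{w\alpha}$. So $x$ and $\dot wx$ are similar matrices, and $x'=a\dot wx\in Lx$. ∎

For any $I\subset\Pi$, put $V_I^+=\bigoplus_{\mu\in\Delta_I^+}V^\mu$. Let $\Omega_I\subset V_I^+$ consist of the vectors whose $V^\alpha$-coordinate $\xi_\alpha$ is nonzero for every short $\alpha\in I$.

**Lemma 2.** *$\Omega_I$ is a single orbit of $B_I=B\cap M_I$.*

*Proof.* Each $\xi_\alpha$ is a $B_I$-eigenvector in $\mathbb C[V_I^+]$, so $\Omega_I$ is $B_I$-stable. We claim that every eigenvector is a scalar times a monomial in the $\xi_\alpha$. It suffices to show that an eigenvector $F$ divisible by no $\xi_\alpha$ is constant.

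Let $\chi$ be the weight of $F$, and let $\alpha\in I$. The subspace $\bigoplus_{\mu\in\Delta_I^+\setminus\{\alpha\}}V^\mu$ is stable under the $SL_2$ attached to $\alpha$. It is $\ker\xi_\alpha$ if $\alpha$ is short, and all of $V_I^+$ if $\alpha$ is long. So $F$ restricts on it to a nonzero highest weight vector for this $SL_2$. Hence $(\chi,\alpha)\ge0$ for all $\alpha\in I$.

But $-\chi$ is a sum of $\deg F$ roots from $\Delta_I^+$. Therefore $(\chi,\chi)\le0$, so $\chi=0$ and $F$ is constant. This proves the claim.

Let $v\in\Omega_I$. If $B_Iv$ were not dense in $V_I^+$, its ideal would contain an eigenvector, by Lie–Kolchin. By the claim, no eigenvector vanishes at $v$. So every orbit in $\Omega_I$ is dense, hence open, and there is only one. ∎

**Lemma 3.** *Let $x$ be a Jordan matrix of type $J$. Let $C\subset V$ be an irreducible closed $S_J$-stable curve through $x$. Then either $C\subset Gx$, or $gC\subset\mathfrak l$ for some $g\in G$.*

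*Proof.* If $S_J$ fixes $C$ pointwise, then so does $S_{\Pi_s}\subset S_J$, and $C\subset\mathfrak l$.

Otherwise choose a point $c\in C$ that is not fixed. The identity component $S'$ of its stabiliser in $S_J$ has codimension one. Choose a one-parameter subgroup $\lambda$ with $S_J=S'\lambda(\mathbb C^*)$. Then $C=\overline{\lambda(\mathbb C^*)c}$. After inverting $\lambda$ if necessary, the fixed point $x$ equals $\lim_{t\to0}\lambda(t)c$.

Let $\Phi$ be the set of roots trivial on $S'$, and let $\Psi=\{\gamma\in\Phi:\langle\gamma,\lambda\rangle>0\}$. Then
$$C\subset x+\bigoplus_{\mu\in\Psi}V^\mu,\qquad \Phi=\Delta_J\sqcup\Psi\sqcup(-\Psi).\tag{4}$$
In particular $\Psi\neq\emptyset$. As $\dim T/S'=|J|+1$, the root system $\Phi$ has rank $|J|+1$. The set $\Delta_J^+\cup\Psi$ is a positive system of $\Phi$ in which the elements of $J$ are indecomposable. So its base is $J\cup\{\beta\}$ for a single root $\beta$.

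By (F3), there is $w\in W$ with $I=w(J\cup\{\beta\})\subset\Pi$. Let $z$ be the diagonal part of $x$. Then (4) gives $\dot wC\subset wz+V_I^+$.

If $\beta$ is short, then $I\subset\Pi_s$, so $\dot wC\subset\mathfrak l$.

If $\beta$ is long, the short roots in $I$ are those of $wJ$. By (4), the corresponding coordinates are constant and nonzero on $\dot wC$. Hence $\dot wC\subset wz+\Omega_I$. Every $r_\alpha$ with $\alpha\in I$ fixes $wz$, so $M_I$ fixes $wz$ by (1). By Lemma 2, $wz+\Omega_I$ is a single $B_I$-orbit. Therefore $C\subset Gx$. ∎

**Proposition 4.** *Let $X\subset V$ be closed, irreducible and $G$-stable. Then $X\cap\mathfrak l\neq\emptyset$, and $GY$ is dense in $X$ for every irreducible component $Y$ of $X\cap\mathfrak l$.*

*Proof.* By (3), $X$ meets $V^0$. Let $Y$ be a component of $X\cap\mathfrak l$, and suppose that $X'=\overline{GY}$ differs from $X$.

Consider the points of $Y$ that are smooth on $X'$ and lie on no other component of $X\cap\mathfrak l$. They form an open $L$-stable subset of $Y$. It is nonempty, because the singular locus of $X'$ is a proper closed $G$-stable subset and so cannot contain $Y$. Choose a Jordan matrix $x$ in this set, of type $J$ say.

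Let $N$ be an $S_J$-stable complement to the tangent space $T_xX'$ in $V$. Take a component of $X\cap(x+N)$ through $x$. It is $S_J$-stable and has dimension at least $\dim X-\dim X'>0$.

If its dimension exceeds one, intersect it with a hyperplane $x+\ker\xi$ of $x+N$ not containing it, where $\xi\in N^*$ is an $S_J$-eigenvector. Then take a component through $x$. This lowers the dimension by exactly one. Repeating, we obtain an irreducible closed $S_J$-stable curve $C$ with
$$x\in C\subset X\cap(x+N).$$

We claim that $C\subset X'$. This is clear if $C\subset Gx$. Otherwise Lemma 3 gives $gC\subset X\cap\mathfrak l$ for some $g$. By Lemma 1, $gx\in Lx$, so $Y$ is the only component of $X\cap\mathfrak l$ through $gx$. Hence $gC\subset Y$, and the claim follows.

But then $0\ne T_xC\subset T_xX'\cap N=0$, a contradiction. ∎

**Proof of B(1).** Apply Proposition 4 to $X=\overline{Gv}$. The dense set $GY$ meets the open orbit $Gv$, so $Gv$ meets $\mathfrak l$. By Lemma 1, the intersection is one $L$-orbit. ∎

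**Proof of B(2).** We may assume that $Y$ is irreducible. Put $X=\overline{GY}$, and suppose that a component $Y'$ of $X\cap\mathfrak l$ is not contained in $Y$. By Proposition 4, $G(Y'\setminus Y)$ is dense in $X$. So is $GY$. Both sets are constructible, so they meet, contrary to Lemma 1. Thus $X\cap\mathfrak l=Y$, and B(1) gives $X=GY$. ∎

**Proof of B(3).** Integrality and the diagonal case were proved in §2. Let $x$ be a non-diagonal Jordan matrix, and put $D=\dim Lx$.

Take the diagonal matrix with entries $1,2,\dots,k$ along each block of size $k$. Subtract a scalar to make it traceless, and call the result $d$. It is real and nonzero. Put $x_t=x+td$.

Let $n_{a,i}$ be the number of blocks of $x$ with eigenvalue $a$ and size at least $i$. By the classical formula, the centraliser of $x$ in $\mathfrak{gl}_m$ has dimension $\sum n_{a,i}^2$. For $t$ in a cofinite set $U\subset\mathbb C$, the matrix $x_t$ has distinct eigenvalues within each block, and its eigenvalue multiplicities are the nonzero $n_{a,i}$. So it is diagonalisable, with a centraliser of the same dimension. By (2),
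$$\dim Lx_t=D,\qquad \dim Gx_t=\tfrac hmD\qquad(t\in U).\tag{5}$$

Let $f\in\mathbb C[V]^G$ extend the function $y\mapsto\operatorname{tr}y^2-\operatorname{tr}x^2$ on $\mathfrak l$. Then $f(x_t)$ is a quadratic polynomial in $t$, with leading coefficient $\operatorname{tr}d^2>0$. So each level set of $f$ contains at most two of the $x_t$. By (5), the irreducible varieties
$$Y=\overline{\bigcup_{t\in U}Lx_t},\qquad X=\overline{\bigcup_{t\in U}Gx_t}$$
have dimensions $D+1$ and $\frac hmD+1$. Both contain $x$. By B(1) and B(2), $X\cap\mathfrak l=Y$.

Let $X_1$ be a component of $X\cap f^{-1}(0)$ through $x$. It is $G$-stable and has dimension $\frac hmD$. The set $X_1\cap\mathfrak l$ is a proper closed subset of $Y$, so its dimension is at most $D$. Hence $\overline{Lx}$ is one of its components. By Proposition 4, $Gx$ is dense in $X_1$, so $\dim Gx=\frac hmD$. ∎

## 5. Two consequences

The following are Proposition 4.8 and Theorem 5.1 of [P], where both proofs use case distinctions.

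**Corollary 5.** *The differential $d\pi(v)$ is onto if and only if $Gv$ has maximal dimension.*

*Proof.* By B(1), assume $v\in\mathfrak l$. The linear forms $df_i(v)$ are $S_{\Pi_s}$-invariant, so they vanish on the weight spaces outside $\mathfrak l$. Hence $d\pi(v)$ and $d(\pi|_{\mathfrak l})(v)$ have the same rank.

Using the generators $\operatorname{tr}y^2,\dots,\operatorname{tr}y^m$ of $\mathbb C[\mathfrak l]^L$, we see that this rank is $m-1$ exactly when $1,v,\dots,v^{m-1}$ are linearly independent. That holds exactly when $\dim Lv$ is maximal. Now apply B(3). ∎

The module $V$ is self-dual, since its weights are symmetric about $0$. Fix a nondegenerate invariant bilinear form on it. The *commuting variety* is $\mathfrak E=\{(x,y)\in V\times V:y\in(\mathfrak gx)^\perp\}$.

**Corollary 6.** *$\mathfrak E=\overline{G(V^0\times V^0)}$. In particular, $\mathfrak E$ is irreducible.*

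*Proof.* The inclusion $\supset$ follows from (2). Conversely, let $(x,y)\in\mathfrak E$. By B(1), assume that $x$ is a Jordan matrix.

If $x$ is not diagonal, then $\dim\mathfrak gx_t$ is constant on $U\cup\{0\}$, by (5) and B(3). The spaces $(\mathfrak gx_t)^\perp$ therefore form a vector bundle there. So $(x,y)$ is a limit of points $(x_t,y_t)\in\mathfrak E$ with $x_t$ diagonalisable.

It thus suffices to treat $x=z\in V^0$. Choose $z'\in V^0$ with distinct entries. By (1) and (2),
$$(\mathfrak gz)^\perp=V^0\oplus\bigoplus_{\mu\in\Delta_s,\ r_\mu z=z}V^\mu=V^0+\mathfrak g_zz'.$$
Hence $G_zV^0$ is dense in $(\mathfrak gz)^\perp$, and $(z,y)\in\overline{G(V^0\times V^0)}$. ∎

## References

- [BC] P. Bala, R. W. Carter, *Classes of unipotent elements in simple algebraic groups I, II*, Math. Proc. Cambridge Philos. Soc. 79 and 80 (1976).
- [BK] W. Borho, H. Kraft, *Über Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen*, Comment. Math. Helv. 54 (1979), 61–104.
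- [Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4–6, Hermann.
- [C] J. B. Carrell, *The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties*, Proc. Sympos. Pure Math. 56, Part 1 (1994), 53–61.
- [CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
- [DK] J. Dadok, V. Kac, *Polar representations*, J. Algebra 92 (1985), 504–524.
- [HK] J. Hong, K. Korkeathikhun, *Nilpotent varieties in symmetric spaces and twisted affine Schubert varieties*, arXiv:2101.11677.
- [K59] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959), 973–1032.
- [K63] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.
- [KR] B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971), 753–809.
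- [LR] D. Luna, R. W. Richardson, *A generalization of the Chevalley restriction theorem*, Duke Math. J. 46 (1979), 487–496.
- [LS] B. Lian, K. Spinelli, *Restriction theorems: from orbits and Chevalley to periods and Galois*, arXiv:2602.13409.
- [NY] A. Nishio, O. Yasukura, *Orbit decomposition of Jordan matrix algebras of order three under the automorphism groups*, arXiv:1007.2926.
- [P] D. I. Panyushev, *Invariant theory of little adjoint modules*, arXiv:1205.5200.
- [P82] D. I. Panyushev, *On orbit spaces of finite and connected linear groups*, Math. USSR-Izv. 20 (1983), 97–101 (Russian original 1982).
- [S] J. Sekiguchi, *The nilpotent subvariety of the vector space associated to a symmetric pair*, Publ. RIMS Kyoto Univ. 20 (1984), 155–212.
- [V] E. B. Vinberg, *The Weyl group of a graded Lie algebra*, Math. USSR-Izv. 10 (1976), 463–495.
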